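\documentclass{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section} \textwidth=5.45in
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Le}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\varepsilon}
\newcommand{\cha}{\widehat}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fim}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Multiple concentrating solutions of a Schr\"odinger--Kirchhoff type problem with an arbitrary Kirchhoff function}
\author{Claude}
\date{Autonomous unpublished manuscript}
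\maketitle

\begin{abstract}
We study positive solutions of
$$
M\left(\frac1\var\int_{\R^3}|\nabla u|^2+\frac1{\var^3}\int_{\R^3}V(x)u^2\right)\left[-\var^2\Delta u+V(x)u\right]=f(u)\quad\mbox{in }\R^3
$$
for small $\var$. Figueiredo and Santos J\'unior bounded their number from below by the Lusternik--Schnirelmann category of the minimum set of $V$, under monotonicity and growth conditions on $M$ and $f$ which provide a Nehari manifold. We obtain the same bound for a positive continuous $M$ and a Berestycki--Lions type nonlinearity from a single condition at one value of the argument of $M$. Their hypotheses imply this condition, and for powers it is necessary and sufficient. Without it, the mountain pass geometry still gives the bound for almost every multiple of $f$. No natural constraint is used. Its place is taken by a Sard type property of the autonomous problem and by homology with local coefficients.
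\end{abstract}

\section{Introduction}

This paper deals with the number and the location of the solutions of
$$
\left\{\begin{array}{l}
\mathcal L_\var u=f(u)\ \mbox{ in }\R^3,\\
u>0,\quad u\in H^1(\R^3),
\end{array}\right.\leqno{(P_\var)}
$$
where $\var>0$ is small and
$$
\mathcal L_\var u=M\left(\frac1\var\int_{\R^3}|\nabla u|^2+\frac1{\var^3}\int_{\R^3}V(x)u^2\right)\left[-\var^2\Delta u+V(x)u\right].
$$
Two classical models meet here. The nonlocal coefficient comes from Kirchhoff's vibrating string, for which $M(t)=m_0+bt$. For $M=1$ the equation describes semiclassical standing waves of the nonlinear Schr\"odinger equation. These concentrate in the wells of $V$ \cite{DF}, and their number reflects the topology of the bottom of the well \cite{CL}.

Our only standing hypothesis on $M$ is:
\begin{description}
\item[$(M)$] $M:[0,\infty)\to(0,\infty)$ is continuous.
\end{description}
The potential $V$ is continuous and has a local well:
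\begin{description}
\item[$(V_1)$] $\inf_{\R^3}V>0$.
\item[$(V_2)$] $V_0:=\inf_\Omega V<\min_{\partial\Omega}V$ for some bounded open set $\Omega$.
\end{description}
The function $f$ is continuous, is zero on $(-\infty,0]$, may change sign, and satisfies:
\begin{description}
\item[$(f_1)$] $f(s)/s\to0$ as $s\to0^+$.
\item[$(f_2)$] $f(s)/s^5\to0$ as $s\to\infty$.
\item[$(f_3)$] On each compact subinterval of $(0,\infty)$, $f(s)+Ls$ is nondecreasing for some $L$.
\end{description}
Condition $(f_3)$ concerns regularity only. It holds if $f$ is locally Lipschitz, and also if $f$ is nondecreasing. These six conditions are assumed throughout.

Let $\Pi=\{x\in\Omega:V(x)=V_0\}$ and $\Pi_\delta=\{x:\dist(x,\Pi)\le\delta\}$. The conclusion we are after is:
\begin{description}
\item[$(C)$] For each $\delta>0$ and all small $\var$, problem $(P_\var)$ has $\cat_{\Pi_\delta}(\Pi)$ distinct solutions, whose global maximum points $\eta_\var$ lie in $\Omega$ and satisfy $V(\eta_\var)\to V_0$ as $\var\to0$.
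\end{description}

Put $\cha M(t)=\int_0^tM$, $F(s)=\int_0^sf$ and
$$
N_a(u)=\int_{\R^3}(|\nabla u|^2+au^2),\qquad \Phi(u)=\int_{\R^3}F(u).
$$
Freezing both coefficients of $(P_\var)$ gives the local equation
$$
\mu(-\Delta u+au)=f(u),\qquad u\in H^1(\R^3),\leqno{(Q_{\mu,a})}
$$
with energy $L_{\mu,a}=\frac\mu2N_a-\Phi$. We omit the index $a$ when $a=V_0$. By \cite{BL}, $(Q_\mu)$ has a positive solution exactly when $F(\xi)>\frac12\mu V_0\xi^2$ for some $\xi>0$. It then has one of least energy $E(\mu)$. Our main hypothesis is:
\begin{description}
\item[$(H)$] There is $T>0$ such that, with
$$
\mu=M(T),\qquad D=\frac12\max_{0\le t\le T}\int_t^T(\mu-M(s))\,ds,
$$
the equation $(Q_\mu)$ has positive solutions, and all those with $L_\mu(u)\le E(\mu)+D$ satisfy $N(u)<T$.
\end{description}
Nothing is asked of $M$ beyond $T$. Our main result is the following.

\begin{Th}\label{T1}
Condition $(H)$ implies $(C)$. Moreover, if $u_\var$ is one of these solutions, then along subsequences $u_\var(\var\cdot+\eta_\var)$ converges in $H^1(\R^3)$ to a positive solution of
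$$
M(N(u))(-\Delta u+V_0u)=f(u).\leqno{(P_0)}
$$
\end{Th}

Here are some explicit examples.

\begin{Co}\label{C1}
Condition $(H)$, and therefore $(C)$, holds in each of the following cases.
\begin{description}
\item[$(a)$] $0<\theta F(s)\le sf(s)$ for all $s>0$ and some $\theta>2$, and $\liminf_{t\to\infty}M(t)/t^\gamma<\infty$ for some $\gamma<\theta/2-1$.
\item[$(b)$] $f$ is nondecreasing, $M(t)\to\infty$, and for some $\gamma\in(0,2)$ the function $M(t)/t^\gamma$ is nonincreasing and $\limsup_{s\to\infty}F(s)/s^{2\gamma+2}=\infty$.
\item[$(c)$] $M$ is nonincreasing with limit $m_0>0$, and $F(\xi)>\frac12m_0V_0\xi^2$ for some $\xi>0$.
\item[$(d)$] $M=m_0+bK$, where $m_0>0$, $K\ge0$ is any continuous function and $b\ge0$ is small, and $F(\xi)>\frac12m_0V_0\xi^2$ for some $\xi>0$.
\end{description}
\end{Co}

Condition $(H)$ is sharp. Suppose that each $(Q_\mu)$ has at most one positive solution up to translations. If $(P_0)$ has a positive solution $u$, then $(H)$ holds at $T=N(u)$ with equality in place of the strict inequality. For powers the borderline case is settled as well.

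\begin{Co}\label{C2}
Let $f(s)=(s^+)^{p-1}$ with $2<p<6$, let $V\ge V_0$ on $\R^3$, and put $S_p=\inf N(u)/|u|_p^2$. Then $(C)$, $(H)$ and
\begin{equation}\label{power}
S_p^{p/2}\inf_{t>0}M(t)t^{1-p/2}<1
\end{equation}
are equivalent. If they fail, $(P_\var)$ has no solution for any $\var>0$.
\end{Co}

The second theorem does not use $(H)$. Let
$$
\Gamma(t)=\sup\{\Phi(u):N(u)\le t\},\qquad h_\lambda=\tfrac12\cha M-\lambda\Gamma,
$$
and let $\lambda_*$ be the infimum of the $\lambda>0$ for which $h_\lambda$ fails to be nondecreasing. It is finite as soon as $F$ is positive somewhere. For $\lambda>\lambda_*$ the functional $\frac12\cha M(N)-\lambda\Phi$ has the mountain pass geometry.

\begin{Th}\label{T2}
$(a)$ Assume $\int_0^\infty M=\infty$. Then, for almost every $\lambda>\lambda_*$, $(C)$ holds with $\lambda f$ in place of $f$.

$(b)$ If $0<T_1<t_*<T_2$ and $h_1(t_*)<\min\{h_1(T_1),h_1(T_2)\}$, then $(C)$ holds, with solutions for which the argument of $M$ lies in $(T_1,T_2)$.

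$(c)$ Let $M(t)=m_0+bt$, let $F(\xi)>\frac12m_0V_0\xi^2$ for some $\xi>0$, and let $\limsup_{s\to\infty}F(s)/s^4\le0$. For small $b>0$, $(C)$ holds with $2\cat_{\Pi_\delta}(\Pi)$ solutions.
\end{Th}

By $(b)$, $n$ disjoint wells of $h_1$ produce $n\cat_{\Pi_\delta}(\Pi)$ solutions. For powers, $\lambda_*$ is the left side of (\ref{power}), so the range in $(a)$ cannot be enlarged. We do not know whether the exceptional null set in $(a)$ is always empty.

\medskip

The closest earlier result is that of Figueiredo and Santos J\'unior \cite{FS}. They proved $(C)$ when $V_0=\inf_{\R^3}V$, $M\ge m_0>0$ is increasing, and $(M(t)-\vartheta)/t$ is nonincreasing for some $\vartheta\ge m_0$. They also require $f(s)=o(s^3)$ at $0$, growth below a subcritical power, $f(s)/s^3$ nondecreasing, and $0<\theta F(s)\le sf(s)$ with $\theta>4$. This is contained in Corollary \ref{C1}$(a)$ with $\gamma=1$. A fractional version is in \cite{AI}.

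For the related operator $-\var^2M(\var^{-1}\int|\nabla u|^2)\Delta+V$, category bounds were obtained on the Nehari manifold in \cite{HZ,WTXZ}. Figueiredo, Ikoma and Santos J\'unior \cite{FIS} found one concentrating solution under the Berestycki--Lions conditions and monotonicity conditions on $M$, and Deng, Shuai and Zhong \cite{DSZ} treated more general $M$. For that operator a dilation turns the autonomous problem into a local one. For $\mathcal L_\var$ and general $f$ there is no such reduction. When $M=1$, Byeon and Jeanjean \cite{BJ} obtained one solution under the Berestycki--Lions conditions, and Cingolani, Jeanjean and Tanaka \cite{CJT} obtained a lower bound in terms of the cup-length of $\Pi$.

As in \cite{BJ,CJT}, we work near a compact set of solutions of the autonomous problem. Two new difficulties appear.

$1$ - These solutions are not known to have least energy. Since the functional is only $C^1$, a connected set of solutions with the same energy might pass through different values of $V$, as in Whitney's example \cite{Wh}, and the peak could drift along it. Proposition \ref{Sard} excludes this.

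$2$ - Without a natural constraint, the minimax argument detects only homological information. We recover the category by means of local coefficients, using ideas of Dranishnikov, Katz and Rudyak \cite{DKR,DR}. We apply them to the open sets $\{V<\bar v\}$, so that no regularity of $\Pi$ is needed. This step depends on the dimension being three.

Section 2 introduces an auxiliary problem and its compactness properties. Section 3 studies the autonomous problem and proves a general multiplicity theorem. The results above are deduced from it in Section 4.

\section{The auxiliary problem}

Let $H=H^1(\R^3)$, with its usual norm $\|\cdot\|$, and let $H_r$ be its radial subspace. Let $H_\var$ consist of the $u\in H$ with
$$
\|u\|_\var^2=\int_{\R^3}(|\nabla u|^2+V(\var x)u^2)<\infty .
$$
We use the $C^1$ functionals
$$
J_\var(u)=\tfrac12\cha M(\|u\|_\var^2)-\Phi(u)\ \mbox{ on }H_\var,\qquad
I_a(u)=\tfrac12\cha M(N_a(u))-\Phi(u)\ \mbox{ on }H.
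$$
A nontrivial critical point $u$ of $J_\var$ is nonnegative, hence positive by Harnack's inequality, and $u(\cdot/\var)$ solves $(P_\var)$. By $(f_1)$ and $(f_2)$, on bounded subsets of $H$ the functional $\Phi$ is uniformly continuous, and $\int f(u)u$ is continuous, for the $L^2$ norm.

The auxiliary problem is obtained by replacing $M(t)$ with $M(\min\{t,T\})$, a device used in \cite{ACM}. We then say that $M$ is \emph{truncated} at $T$. Solutions with $\|u\|_\var^2\le T$ are not affected. A truncated $M$ satisfies $0<m_0\le M\le m_1$ for some constants, and $\cha M(t)-tM(t)$ is bounded. In this section $M$ is truncated.

Write $|f(s)|\le\kappa|s|+C_0|s|^5$ with $\kappa=\frac14m_0\inf V$. By the H\"older and Sobolev inequalities there is $d_*>0$ such that, for every cut-off function $\psi$,
\begin{equation}\label{tail}
|u|_{L^6(\operatorname{supp}\psi)}\le d_*\quad\Longrightarrow\quad
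\int_{\R^3}\psi^2(\kappa u^2+C_0u^6)\le\frac{m_0}2\|\psi u\|_\var^2 .
\end{equation}

Fix a bounded open set $O\subset\R^3$ and a compact set $\K\subset H\setminus\{0\}$. For compact $\cS\subset H$ and $u\in H_\var$ put
$$
\rho_\cS(u)=\min\{\|u(\cdot+y/\var)-w\|:w\in\cS,\ y\in\overline O\}.
$$
This function is Lipschitz on $H_\var$, uniformly in $\var$. Let $\U_\var=\{u\in H_\var:\rho_\K(u)<d\}$, where $d>0$ is small compared with $d_*$ and with $\min_\K\|w\|$. A \emph{center} of $u\in\U_\var$ is a point $y\in\overline O$ with $\dist(u(\cdot+y/\var),\K)<d$.

\begin{Le}\label{PS}
Let $u_n\in\U_{\var_n}$ have centers $y_n$, with $J_{\var_n}(u_n)$ bounded above and $\|J'_{\var_n}(u_n)\|\to0$. Put $\tilde u_n=u_n(\cdot+y_n/\var_n)$. Along a subsequence:
\begin{description}
\item[$(a)$] if $\var_n=\var$ is fixed, then $u_n$ converges in $H_\var$;
\item[$(b)$] if $\var_n\to0$, then $y_n\to y$, $\tilde u_n\to u$ in $H$, $\|u_n\|^2_{\var_n}\to N_{V(y)}(u)$ and $I'_{V(y)}(u)=0$.
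\end{description}
Moreover, whenever translates of critical points of $J_{\var_n}$ converge in $H$ to a nonzero limit, the maximum points of these translates remain bounded.
\end{Le}

\pf Since $\Phi(u_n)$ is bounded and $\cha M(t)\ge m_0t$, the norms $\|u_n\|_{\var_n}$ are bounded. Let $\psi$ vanish on $B_R(y_n/\var_n)$ and equal $1$ outside $B_{2R}(y_n/\var_n)$, with $|\nabla\psi|\le2/R$. For large $R$, (\ref{tail}) applies. Testing with $\psi^2u_n$ gives
$$
\frac{m_0}2\|\psi u_n\|_{\var_n}^2\le CR^{-2}+o_n(1).
$$
Thus we may assume that $\tilde u_n\to u$ weakly in $H$ and strongly in $L^2$, that $y_n\to y$, and that $\|u_n\|_{\var_n}^2\to t$. In case $(b)$, $u$ solves $(Q_{M(t),V(y)})$, so
$$
M(t)\,t=\lim\int f(u_n)u_n=\int f(u)u=M(t)N_{V(y)}(u).
$$
Hence $t=N_{V(y)}(u)$. Both parts of the norm are lower semicontinuous, so $|\nabla\tilde u_n|_2\to|\nabla u|_2$, which proves $(b)$. Case $(a)$ is identical, with the weak limit of $u_n$ in $H_\var$.

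For the last assertion, the translates satisfy $-\Delta\tilde u_n\le C(1+\tilde u_n^4)\tilde u_n$ and converge in $L^6$. The Brezis--Kato and Moser iterations give $\sup_{B_1(x)}\tilde u_n\le C|\tilde u_n|_{L^2(B_2(x))}$ uniformly in $n$ and $x$. So $\tilde u_n$ tends to zero at infinity uniformly in $n$, while $\max\tilde u_n$ stays away from zero. \fim

Fix smooth functions $\chi,\psi\ge0$ with $\chi^2+\psi^2=1$, $\chi=1$ on $B_1$ and $\chi=0$ outside $B_2$. Put $\chi_\var=\chi(\sqrt\var\,\cdot)$.

\begin{Le}\label{bary}
There is a continuous map $\beta:\U_\var\to\R^3$ with $|\beta(u)-y|\le C\var$ for every center $y$ of $u$. For small $\var$, the function $\Theta u=\chi_\var(\cdot-\beta(u)/\var)u$ is within $2d$ of a translate of an element of $\K$, and
\begin{equation}\label{lower}
J_\var(u)\ge I_{V(\beta(u))}(\Theta u)-o(1)\quad\mbox{as }\var\to0,\mbox{ uniformly on }\U_\var.
\end{equation}
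\end{Le}

\pf As $\K$ is compact and $d$ is small, two centers of the same function differ by at most $C\var$. A center of $u$ is also a center of all nearby functions. A partition of unity therefore yields $\beta$. Multiplication by $\chi_\var$ has norm at most $1+o(1)$ on $H$ and tends to the identity uniformly on compact sets, which gives the second assertion.

Write $\chi,\psi$ for the two cut-off functions, rescaled and centered at $\beta(u)/\var$. Then
$$
\|u\|_\var^2=\|\chi u\|_\var^2+\|\psi u\|_\var^2+O(\var)=N_{V(\beta(u))}(\chi u)+\|\psi u\|_\var^2+o(1).
$$
Also $F(u)-F(\chi u)\le\psi^2(\kappa u^2+C_0u^6)$. Now (\ref{lower}) follows from $m_0\le M\le m_1$ and (\ref{tail}). \fim

\section{Multiplicity of solutions of the auxiliary problem}

\subsection{The autonomous problem}

We write $(Q_{\mu,a})$ as $-\Delta u=g(u)$, with $g(s)=f(s)/\mu-as$ and $G(s)=\int_0^sg$. A nontrivial solution is positive and $C^1$, and it decays exponentially together with its gradient. Pohozaev's identity reads
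\begin{equation}\label{poho}
L_{\mu,a}(u)=\frac\mu3|\nabla u|_2^2 .
\end{equation}

Since $f$ need not be Lipschitz, we obtain symmetry from Brock's continuous Steiner symmetrization $w\mapsto w^\tau$, $\tau\ge0$. We use the following results of \cite{Br}, for a Lipschitz function $w\ge0$ supported in $B_R$. The function $w^\tau$ is Lipschitz, supported in $B_R$ and equimeasurable with $w$, and $|w^\tau-w|\le\operatorname{Lip}(w)R\tau$. Symmetrization commutes with nondecreasing truncations, and $\mathcal D(w,\tau):=|\nabla w|_2^2-|\nabla w^\tau|_2^2\ge0$. Finally, suppose that $w$ is $C^1$ where it is positive and that $\mathcal D(w,\tau)=o(\tau)$ in every direction. Then $\{w>0,\nabla w\ne0\}$ is a disjoint union of open annuli, possibly of inner radius zero. On each of them $w$ is radial and strictly decreasing, and in the inner ball $w$ is at least its value on the inner sphere \cite[Theorems 6.1 and 6.2]{Br}.

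\begin{Le}\label{sym}
After a translation, every nontrivial solution of $(Q_{\mu,a})$ is radial, with $u'(r)<0$ for $r>0$ and $u''(0)<0$.
\end{Le}

\pf Choose $s_0$ with $g<0$ on $(0,s_0]$. For small $s>0$, the function $w=w_s=(u-s)^+$ is supported in $B_R$ with $R\le C|\log s|$. By Kato's inequality, $-\Delta w=g(u)1_{\{u>s\}}-\nu$ for a measure $\nu\ge0$. Since $\int g(u)=0$, its mass is $-\int_{\{u\le s\}}g(u)\le C\sqrt s$. Equimeasurability gives $\int_{B_R}g(s+w)(w-w^\tau)=o(\tau)$, and this integrand is nonnegative on $\{u\le s\}$. Hence
$$
\mathcal D(w_s,\tau)\le2\int\nabla w\cdot\nabla(w-w^\tau)\le C\sqrt s\,|\log s|\,\tau+o(\tau).
$$
Splitting $w_s$ at the height $s'-s$ shows that $\mathcal D(w_{s'},\tau)\le\mathcal D(w_s,\tau)$ for $s'>s$. Letting $s\to0$, we get $\mathcal D(w_{s'},\tau)=o(\tau)$ for every $s'>0$.

Consider one of the resulting annuli. On its inner sphere $\nabla u=0$ and $u$ equals a constant $\alpha$. If $g(\alpha)\le0$, then $(f_3)$ gives $(-\Delta+L)(\alpha-u)\ge0$ in the annulus, for some $L$. This contradicts Hopf's lemma, or the strong maximum principle if the inner radius is zero. So $g(\alpha)>0$. If the inner radius were positive, $u\ge\alpha$ would be strictly superharmonic just inside the inner sphere, again contradicting Hopf's lemma.

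Letting $s'\to0$, we see that the components of $\{\nabla u\ne0\}$ are disjoint punctured balls, possibly of infinite radius, centered in the bounded set $\{u>s_0\}$. Only finitely many have radius larger than $1$. Their union is dense in $\{u<s_0\}$, where $\Delta u>0$. So one of them has infinite radius. Finally, $u''(0)=-g(\alpha)/3$. \fim

For a radial solution, $\mathsf e=\frac12u'^2+G(u)$ satisfies $\mathsf e'=-2u'^2/r$. Consequently
\begin{equation}\label{ode}
\mathsf e>0,\qquad(r^4\mathsf e)'=4r^3G(u).
\end{equation}
Let $P_a(u)=\frac{d}{d\theta}I_a(u(e^{-\theta}\cdot))|_{\theta=0}$. By Pohozaev's identity it vanishes at critical points of $I_a$.

\begin{Le}\label{comp}
Let $a_n\to a>0$, $u_n\in H_r$ and $I'_{a_n}(u_n)\to0$. If $(u_n)$ is bounded, it has a convergent subsequence. It is bounded if $M$ is truncated, $I_{a_n}(u_n)\le C$ and $P_{a_n}(u_n)\to0$.
\end{Le}

\pf If $u_n\rightharpoonup u$, then $\int f(u_n)(u_n-u)\to0$ by $(f_1)$, $(f_2)$ and the compactness of $H_r\subset L^4$. Testing with $u_n-u$ gives $u_n\to u$. Next, with $t=N_a(u)$,
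$$
I_a(u)-\tfrac13P_a(u)=\tfrac12(\cha M(t)-tM(t))+\tfrac13M(t)|\nabla u|_2^2 .
$$
This bounds $|\nabla u_n|_2$. Then $\frac12m_0a_n|u_n|_2^2\le\Phi(u_n)+C\le\frac14m_0a_n|u_n|_2^2+C'$. \fim

Nontrivial solutions stay away from $0$ in $H$, locally uniformly in $(\mu,a)$. The next lemma describes them by three real parameters.

\begin{Le}\label{lip}
Let $\Lambda\subset(0,\infty)^2\times(H_r\setminus\{0\})$ be a compact set of triples $(\mu,a,u)$ such that $u$ solves $(Q_{\mu,a})$. There are $r_0,C>0$ such that, with $p=u(r_0)$ and $z=(\mu,a,p)$,
$$
\|u_1-u_2\|\le C|z_1-z_2|\quad\mbox{on }\Lambda.
$$
Moreover, there is $\E\in C^{1,1}(\R^3)$ such that, on $\Lambda$,
$$
\E(z)=L_{\mu,a}(u),\qquad\nabla\E(z)=\left(\tfrac12N_a(u),\ \tfrac\mu2|u|_2^2,\ 0\right).
$$
\end{Le}

\pf By elliptic estimates and the radial equation, the functions $u$ form a compact set in $C^2([0,R])$ for each $R$, and they tend to zero uniformly at infinity. Lemma \ref{sym} and $\mathsf e>0$ then give, for any $r_0\in(0,1]$,
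\begin{equation}\label{unif}
-u'\ge r/C,\ \ |u''|\le C\ \mbox{ on }[0,1],\qquad u+|u''|\le-C(r_0)u'\ \mbox{ on }[r_0,\infty).
\end{equation}
Put $w=u_2-u_1$ and $\Delta_0=|\mu_1-\mu_2|+|a_1-a_2|$. The functions $U_\theta=u_1+\theta w$, $0\le\theta\le1$, also satisfy (\ref{unif}). With $\psi_\theta=r^2w^2/U_\theta'$ and constants $k_\theta$, we have
\begin{equation}\label{parts}
\int_{r_1}^{r_2}(f(U_\sigma)-f(u_1))w\,r^2dr=\int_0^\sigma\left\{\Big[(f(U_\theta)-k_\theta)\psi_\theta\Big]_{r_1}^{r_2}-\int_{r_1}^{r_2}(f(U_\theta)-k_\theta)\psi_\theta'\,dr\right\}d\theta .
\end{equation}
For smooth $f$ this is an integration by parts, and the general case follows by uniform approximation.

On $[0,r_0]$ take $k_\theta=f(U_\theta(0))$. There $|\psi_\theta|\le Crw^2$ and $|\psi_\theta'|\le C(w^2+r^2w'^2)$. Put $X^2=\int_0^{r_0}(w'^2+a_1w^2)r^2dr$. Hardy's inequality $\int_0^{r_0}w^2dr\le2r_0w(r_0)^2+4X^2$ yields
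\begin{equation}\label{in}
\left|\int_0^{r_0}(f(U_\sigma)-f(u_1))w\,r^2dr\right|\le\omega(r_0)\,(X^2+w(r_0)^2),
\end{equation}
where $\omega(r_0)\to0$ as $r_0\to0$, by the continuity of $f$. Fix $r_0$ with $\omega(r_0)\le\frac12\min_\Lambda\mu$.

On $[r_0,\infty)$ take $k_\theta=0$. There $|\psi'_\theta|\le Cr^2(w^2+|ww'|)/|U_\theta'|$, while $f(U_\theta)/U_\theta'$ is bounded and tends to zero uniformly at infinity. So for each $\eta>0$ there are $R$ and $C_\eta$ with
\begin{equation}\label{out}
\left|\int_{r_0}^\infty(f(U_\sigma)-f(u_1))w\,r^2dr\right|\le\eta\|w\|^2+C_\eta\max_{[r_0,R]}w^2 .
\end{equation}

By (\ref{ode}), $\frac12u'^2=4r^{-4}\int_0^r\rho^3G(u)\,d\rho-G(u)$. We subtract these identities for $u_1$ and $u_2$. Since $G$ is $C^1$, we get
\begin{equation}\label{gron}
|w'(r)|\le C_R\left(|w(r)|+\int_0^r\rho^3|w|\,d\rho+\Delta_0\right),\qquad r_0\le r\le R.
\end{equation}
In particular $|w'(r_0)|\le C(X+|z_1-z_2|)$. Now
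\begin{equation}\label{diff}
-\Delta w+a_1w=(f(u_2)-f(u_1))/\mu_1+O(\Delta_0)u_2 .
\end{equation}
Multiplying by $w$, integrating over $B_{r_0}$ and using (\ref{in}), we find
$$
X^2\le\tfrac12X^2+C|z_1-z_2|\,(X+|z_1-z_2|).
$$
So $X\le C|z_1-z_2|$. By (\ref{gron}) and Gronwall's lemma, $\max_{[r_0,R]}|w|\le C_R|z_1-z_2|$. Testing (\ref{diff}) with $w$ on $\R^3$, and using (\ref{in}) and (\ref{out}) with small $\eta$, gives $\|w\|\le C|z_1-z_2|$.

Integrating (\ref{in}) and (\ref{out}) in $\sigma$ shows that $\Phi(u_2)-\Phi(u_1)-\Phi'(u_1)w=O(|z_1-z_2|^2)$. As $u_1$ is a critical point of $L_{\mu_1,a_1}$,
$$
L_{\mu_2,a_2}(u_2)-L_{\mu_1,a_1}(u_1)=\tfrac12N_{a_1}(u_1)(\mu_2-\mu_1)+\tfrac{\mu_1}2|u_1|_2^2(a_2-a_1)+O(|z_1-z_2|^2).
$$
The coefficients are Lipschitz in $z$. Whitney's extension theorem \cite[Chapter VI]{Stein} provides $\E$. \fim

\begin{Co}\label{null}
Fix $a>0$. The set $\Sigma_a$ of all pairs $(N_a(u),\Phi(u))$, where $u\in H_r\setminus\{0\}$ solves $(Q_{\mu,a})$ for some $\mu>0$, has zero area.
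\end{Co}

\pf It suffices to consider the compact family with $1/n\le\mu\le n$ and $\|u\|\le n$. On it $t=N_a(u)$ is a Lipschitz function of $(\mu,p)$, and $\Phi=\frac12\mu t-\E$ gives $\Phi_2-\Phi_1=\frac12\mu_1(t_2-t_1)+O(|z_1-z_2|^2)$. Cover the relevant points $(\mu,p)$ by $O(\rho^{-2})$ discs of radius $\rho$. The image of each disc has area $O(\rho^3)$. Let $\rho\to0$. \fim

The next lemma allows us to handle a function $M$ which is only continuous. We set $M=M(0)$ on $(-\infty,0)$.

\begin{Le}\label{plane}
Let $\phi$ and finitely many functions $k_i,\alpha_i,\beta_i$ be locally Lipschitz on $\R^2$, and put $\xi_i=\alpha_i+\beta_iM(k_i)$. Assume that $d\phi=\sum\xi_i\,dk_i$ almost everywhere along every line. If all $\xi_i$ vanish on a compact connected set $X$, then $\phi$ is constant on $X$.
\end{Le}

\pf Take $\chi_n\in C^1(\R)$ vanishing near $0$, with $0\le\chi_n'\le1$ and $\chi_n'=1$ outside $[-1/n,1/n]$. The form $\omega_n=\sum\chi_n(\xi_i)\,dk_i$ vanishes near $X$. In the sense of distributions,
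\begin{equation}\label{domega}
d\omega_n=\sum\chi_n'(\xi_i)\,(d\alpha_i+M(k_i)\,d\beta_i)\wedge dk_i .
\end{equation}
Indeed, for smooth data the term containing $M'$ drops out, and the general case follows by mollifying $k_i,\alpha_i,\beta_i$ and $M$. The right side of (\ref{domega}) converges in $L^1_{loc}$ by dominated convergence. Since $\omega_n\to d\phi$, the limit is zero.

Let $\ell$ be an open segment disjoint from $X$ whose end points are in $X$. Its two sides lie in different components of $\R^2\setminus(X\cup\ell)$. Otherwise a closed polygon avoiding $X$ would cross $\ell$ exactly once, and would have different winding numbers about two points of the connected set $X$. One of these two components, say $Y$, is bounded, and $\partial Y\subset X\cup\ell$. Stokes' formula, justified by the same mollification, gives
$$
\int_\ell\omega_n=\pm\int_Yd\omega_n\to0 .
$$
Hence $\int_\ell d\phi=0$. Now integrate $d\phi$ along the segment joining two arbitrary points of $X$. The integrand vanishes almost everywhere on $X$, and each complementary interval contributes zero. \fim

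\begin{Prop}\label{Sard}
Let $M$ be truncated, $v>0$ and $c\in\R$. For small $\nu>0$, the function $a$ is constant on every component of the compact set
$$
\C=\{(a,u):|a-v|\le\nu,\ u\in H_r\setminus\{0\},\ I_a'(u)=0,\ I_a(u)=c\}.
$$
\end{Prop}

\pf Start with $\nu=v/2$. The set $\C$ is compact by Lemma \ref{comp}. Apply Lemma \ref{lip} to the triples $(\mu,a,u)$ with $\mu=M(t)$ and $t=N_a(u)$. Consider the $C^1$ function
$$
\mathcal H(t,\mu,a,p)=\tfrac12(\cha M(t)-\mu t)+\E(\mu,a,p)-c .
$$
At the points corresponding to $\C$ it vanishes, and its gradient is $(0,0,\E_a,0)$ with $\E_a>0$. As $t$ is Lipschitz in $z$, it follows that $|a_1-a_2|=o(|z_1-z_2|)$ uniformly on $\C$. After decreasing $\nu$ we have $|a_1-a_2|\le\frac12|z_1-z_2|$ on all of $\C$, because this inequality is trivial when $|z_1-z_2|\ge4\nu$.

Thus $x=(\mu,p)$ embeds $\C$ in the plane, and $a$, $t$ and $q=1/\E_a$ are Lipschitz functions of $x$. Extend them to Lipschitz functions on $\R^2$. Put $\mathcal H=\mathcal H(t(x),\mu,a(x),p)$ and $\phi=q\mathcal H-a$. Along every line,
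$$
d\phi=\mathcal H\,dq+\tfrac q2(M(t)-\mu)\,dt+q(\E_\mu-\tfrac t2)\,d\mu+(q\E_a-1)\,da+q\E_p\,dp .
$$
All five coefficients vanish on $\C$ and have the form required in Lemma \ref{plane}. Since $\phi=-a$ on $\C$, the result follows. \fim

\subsection{Technical results}

From now on, homology and cohomology are singular, with arbitrary local coefficients. A point has category $1$. The following lemma is a homological form of the argument in \cite{DKR,DR}.

\begin{Le}\label{top}
Let $O\subset\R^3$ be open and connected, let $K\subset O$ be compact and nonempty, and let $n=\cat_O(K)$. There are $\zeta\in H_*(O)$ and cohomology classes $b_1,\dots,b_{n-1}$ of positive degree such that $\zeta\cap(b_1\cup\dots\cup b_{n-1})\ne0$.
\end{Le}

\pf A connected noncompact $3$-manifold has the homotopy type of a $2$-complex, so $n\le3$. The case $n=1$ is trivial.

Let $\pi=\pi_1(O)$, let $\mathcal I$ be its augmentation ideal, and let $\mathfrak b\in H^1(\pi;\mathcal I)$ be the Berstein class, that is, the class of the extension $0\to\mathcal I\to\Z\pi\to\Z\to0$. For a $\pi$-module $A$, the cap product with $\mathfrak b$ is, up to sign, the connecting homomorphism of this sequence tensored with $A$ \cite[V.3]{Brown}. It is injective in positive degrees, since $\Z\pi\otimes A$ is an induced module. Also $H_j(O;A)\to H_j(\pi;A)$ is onto for $j\le2$. So it suffices to find $A$ with $H_{n-1}(\pi;A)\ne0$. By Shapiro's lemma we may do this for a subgroup of $\pi$.

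Let $n=2$. If $\pi\ne1$, a nontrivial cyclic subgroup will do. If $\pi=1$, then $H_2(O;\Z)$ is free, and it is nonzero because $O$ is not contractible. In that case we take a dual pair of classes of degree two.

Let $n=3$. Choose a compact connected polyhedron $P$ with $K\subset P\subset O$, and let $\pi'$ be the image of $\pi_1(P)$ in $\pi$. Then $P$ lifts to the covering of $O$ with group $\pi'$. A connected $2$-complex with free fundamental group has category at most $2$ \cite[Section 4]{DR}, so $\pi'$ is not free. By Stallings' theorem \cite{St}, its augmentation ideal $\mathcal I'$ is not projective. A finitely generated $3$-manifold group is finitely presented \cite{Sc}, so $\mathcal I'$ is a finitely presented module. It is therefore not flat, and $H_2(\pi';A)=\operatorname{Tor}_1^{\Z\pi'}(\mathcal I',A)\ne0$ for some $A$. \fim

Let $V_0<\bar v<\min_{\partial\Omega}V$, and let $O$ be a component of $\{x\in\Omega:V(x)<\bar v\}$. Then $V=\bar v$ on $\partial O$. For $0\ne\zeta\in H_*(O)$ put
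$$
\lev(\zeta)=\inf\{a:\zeta\mbox{ comes from }H_*(O\cap\{V<a\})\}.
$$
Cycles have compact support. Hence $\lev(\zeta)\in[V_0,\bar v)$, and $\zeta$ does not come from $O\cap\{V<\lev(\zeta)\}$. Cap products do not increase $\lev$.

We now isolate what is needed from the autonomous problem. Let $0\le T_1<T_2$ and $\mathcal A=\{u\in H:T_1<N_v(u)<T_2\}$. We call $v$ \emph{admissible} for $(T_1,T_2)$ if there is $c\in\R$ with the following properties. The functional $I_v$ has no nontrivial radial critical point of level $c$ on $\partial\mathcal A$. The set $\K=\K_v$ of its radial critical points of level $c$ in $\mathcal A$ is nonempty. Finally, one of these two conditions holds:
\begin{description}
\item[$(A_1)$] $I_v\ge c$ on $\mathcal A$.
\item[$(A_2)$] $\mathcal A\cap\{I_v<c\}$ is the disjoint union of two open, translation invariant sets $W_0$ and $W_1$, and every neighborhood of $\K$ contains a path from $W_0$ to $W_1$.
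\end{description}
The set $\K$ is compact by Lemma \ref{comp}. Admissibility depends only on the restriction of $M$ to $[0,T_2]$.

\subsection{Multiplicity of solutions}

\begin{Prop}\label{mult}
Let $O$ be as above, let $v$ be admissible for $(T_1,T_2)$, and let $M$ be truncated at $T_2$. Let $b_1,\dots,b_m$, $m\ge0$, be cohomology classes of $O$ of positive degree. Assume that
$$
\zeta'=\zeta\cap(b_1\cup\dots\cup b_m)\ne0,\qquad\lev(\zeta)=\lev(\zeta')=v .
$$
Then, for each small $d>0$ and all small $\var$, $J_\var$ has at least $m+1$ critical points in $\U_\var\cap\{|J_\var-c|\le d\}$.
\end{Prop}

\pf If $u$ is within $2d$ of a translate of an element of $\K$, then
\begin{equation}\label{near}
u\in\mathcal A,\qquad|I_v(u)-c|\le Cd,\qquad\partial_aI_a(u)\ge1/C\ \mbox{ for all }a>0,
\end{equation}
with $C$ independent of $d$. By (\ref{lower}), $V(\beta(u))\le v+C'd<\bar v$ on $\U_\var\cap\{J_\var\le c+d\}$. Since $\beta(u)$ is within $O(\var)$ of $\overline O$, the map $\beta$ sends this set into $O$.

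\smallskip
\noindent\emph{Step 1: a gradient estimate.} By Proposition \ref{Sard} and admissibility, $\{v\}\times\K$ is a compact union of components of $\C$. It therefore has arbitrarily small neighborhoods which are open and closed in $\C$. Choose one, $\C_0$, whose projection $\cS\subset H_r$ lies within $d/2$ of $\K$. Let $\cS'$ be the projection of $\C\setminus\C_0$. A function $u\neq0$ satisfies $I_a(u)=c$ for at most one $a$, so $\cS$ and $\cS'$ are disjoint compact sets of nonzero radial functions. Hence there is $d_1\in(0,d/2)$ smaller than the distance from $\cS$ to the set of translates of elements of $\cS'$.

We claim that for some $\delta_0>0$ and all small $\var$,
\begin{equation}\label{grad}
\|J_\var'(u)\|\ge\delta_0\quad\mbox{if }d_1/2\le\rho_\cS(u)\le d_1\mbox{ and }|J_\var(u)-c|\le\delta_0 .
\end{equation}
Otherwise Lemma \ref{PS}$(b)$ gives a sequence with $\rho_\cS(u_n)\ge d_1/2$, $y_n\to y\in\overline O$ and $u_n(\cdot+y_n/\var_n)\to u$. Here $\dist(u,\cS)\le d_1$, and $u$ is a critical point of $I_a$ of level $c$, with $a=V(y)$. By (\ref{near}), $|a-v|\le C'd\le\nu$, and $y\in O$. By Lemma \ref{sym}, $u=w(\cdot-x)$ with $(a,w)\in\C$. The choice of $d_1$ forces $w\in\cS$. Since $y_n+\var_nx\in O$ for large $n$, we get $\rho_\cS(u_n)\to0$, a contradiction.

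\smallskip
\noindent\emph{Step 2: test functions.} Fix $\eta>0$ small compared with $d$, $\delta_0$ and $\delta_0d_1$. In case $(A_2)$, choose a path $\gamma:[0,1]\to H$ within $d_1/4$ of $\K$, with $I_v\circ\gamma\le c+\eta$ and $\gamma(i)\in W_i$ for $i=0,1$. Then choose $\sigma\in(0,\eta)$ with $I_v(\gamma(i))<c-2\sigma$. In case $(A_1)$, let $\gamma$ be a constant path in $\K$ and let $\sigma=\eta/2$.

The class $\zeta$ comes from a compact set $Q\subset O$ on which $V$ exceeds $v$ by so little that $I_{V(y)}(\gamma(s))\le I_v(\gamma(s))+\sigma/2$ for $y\in Q$. Let $Y=Q\times[0,1]$, let $j:Y\to O$ be the projection, and define the continuous map
$$
\Upsilon:Y\to H_\var,\qquad\Upsilon(y,s)=(\chi_\var\gamma(s))(\cdot-y/\var).
$$
We have $J_\var(\Upsilon(y,s))=I_{V(y)}(\gamma(s))+o(1)$ uniformly. So for small $\var$, $J_\var\circ\Upsilon\le c+2\eta$, $\rho_\cS\circ\Upsilon<d_1/2$, and $\beta\circ\Upsilon$ is homotopic to $j$ in $O$. In case $(A_2)$, also $J_\var\circ\Upsilon<c-\sigma$ on $Q\times\{0,1\}$.

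\smallskip
\noindent\emph{Step 3: deformation.} Suppose that the only critical points in
$$
\mathcal X=\{u\in H_\var:\rho_\cS(u)\le d_1,\ c-\sigma\le J_\var(u)\le c+2\eta\}
$$
are $u_1,\dots,u_k$, with $k\le m$. Choose disjoint balls $B(u_l,2r)\subset\U_\var$, each mapped by $\beta$ into a ball contained in $O$. By Lemma \ref{PS}$(a)$, $\|J_\var'\|\ge\delta_1>0$ on $\mathcal X\setminus\bigcup B(u_l,r)$. Take $r'<r$ such that $J_\var$ oscillates by less than $r\delta_1/2$ on each $B(u_l,r')$.

Take a locally Lipschitz field $\mathsf v$ on the set of regular points, with $\|\mathsf v\|_\var\le1$ and $J_\var'\mathsf v\ge\frac12\|J'_\var\|$. Multiply it by a cut-off function which vanishes near the critical points and on $\{J_\var\le c-\sigma\}$, and which equals $1$ on $\mathcal X\cap\{J_\var\ge c-\sigma/2\}\setminus\bigcup B(u_l,r')$. Consider the descending trajectories starting from $\Upsilon(Y)$. They lose at most $3\eta$ of energy, so by (\ref{grad}) they remain in $\{\rho_\cS<d_1\}$. By Lemma \ref{PS}$(a)$ there is a time by which each of them has entered $\{J_\var<c-\sigma/2\}$ or met some $B(u_l,r')$. Let $\Upsilon_1$ be the deformed map at that time. Then $\beta\circ\Upsilon_1$ is homotopic to $j$ in $O$.

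The space $Y$ is covered by the open set $U_0=\{J_\var\circ\Upsilon_1<c-\sigma/2\}$ and the open sets $U_l$ of points whose trajectory meets $B(u_l,r')$. Between two visits to $B(u_l,r')$ a trajectory cannot leave $B(u_l,2r)$. Averaging visiting times with a partition of unity therefore gives a continuous time, defined on $U_l$, at which the trajectory is in $B(u_l,2r)$. Thus $j|_{U_l}$ is null-homotopic in $O$, and $j^*b_l$ vanishes on $U_l$. We set $U_l=\emptyset$ for $k<l\le m$.

\smallskip
\noindent\emph{Step 4: conclusion.} Let $Z=\{x\in Y:I_v(\Theta\Upsilon_1(x))>c-\sigma/4\}$. We claim that $\zeta=j_*\tilde\zeta$ for some $\tilde\zeta\in H_*(Z)$, with coefficients pulled back by $j$. In case $(A_1)$ this is clear, since $Z=Y$. In case $(A_2)$, $Y\setminus Z$ is the disjoint union of the closed sets
$$
Y_i=\{x\in Y\setminus Z:\Theta\Upsilon_1(x)\in W_i\},\qquad i=0,1.
$$
The points $\Upsilon(y,i)$ do not move, and $\Theta\Upsilon(y,i)$ is within $o(1)$ of a translate of $\gamma(i)$. So $Q\times\{i\}\subset Y_i$. A cycle in $Q$ representing $\zeta$ thus has a copy in each of the open sets $Y\setminus Y_1$ and $Y\setminus Y_0$, and the two copies are homologous in $Y$. These open sets cover $Y$ and intersect in $Z$, so the Mayer--Vietoris sequence proves the claim.

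The class $j^*(b_1\cup\dots\cup b_m)$ lifts to $H^*(Z,Z\cap\bigcup_{l\ge1}U_l)$. As $U_0,\dots,U_m$ cover $Z$, its cap product with $\tilde\zeta$ comes from $Z\cap U_0$. Hence $\zeta'$ comes from $\beta\circ\Upsilon_1(Z\cap U_0)$. For $u\in\Upsilon_1(Z\cap U_0)$, (\ref{lower}) gives
$$
I_{V(\beta(u))}(\Theta u)\le c-\sigma/2+o(1)<I_v(\Theta u),
$$
so that $V(\beta(u))<v$. This contradicts $\lev(\zeta')=v$. \fim

\begin{Th}\label{general}
There is a countable set $\mathcal V\subset[V_0,\infty)$, depending only on $V$ and $\Omega$, with the following property. If every $v\in\mathcal V$ close to $V_0$ is admissible for some $(T_1(v),T_2(v))$, then $(C)$ holds. After rescaling, each of the solutions satisfies $T_1(v)<\|u\|_\var^2<T_2(v)$ and is within $o(1)$ of a translate of an element of $\K_v$, for some $v=v_\var\to V_0$.
\end{Th}

\pf Fix $\bar v_k\downarrow V_0$. Finitely many components $O$ of $\Omega_k=\{x\in\Omega:V(x)<\bar v_k\}$ meet $\Pi$. For each of them, Lemma \ref{top} with $K=\Pi\cap O$ gives nonzero classes
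$$
\zeta_i=\zeta\cap(b_1\cup\dots\cup b_i),\qquad0\le i<\cat_O(\Pi\cap O).
$$
Let $\mathcal V$ be the set of all the numbers $\lev(\zeta_i)$, for all $k$ and $O$.

Fix a large $k$ and a component $O$. The sequence $\lev(\zeta_i)$ is nonincreasing. If it takes a value $v$ exactly $m+1$ times, Proposition \ref{mult} gives $m+1$ critical points. By Lemma \ref{PS} and (\ref{near}), for small $d$ and $\var$ they satisfy $T_1(v)<\|u\|_\var^2<T_2(v)$. They therefore yield solutions of $(P_\var)$. For the same reasons, the maximum points of these solutions lie in $O$ and satisfy $|V(\eta_\var)-v|\le Cd$. So, if $d\le1/k$ is small, different pairs $(O,v)$ give different solutions.

Thus there is $\var_k>0$ such that, for $\var<\var_k$, we have $\sum_O\cat_O(\Pi\cap O)$ solutions with maximum points in $\Omega_k$. For large $k$ we have $\Omega_k\subset\Pi_\delta$, and the sum is at least $\cat_{\Pi_\delta}(\Pi)$. We may assume $\var_k\downarrow0$. For $\var_{k+1}\le\var<\var_k$ we select the solutions of step $k$. \fim

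\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{T1}}

Truncate $M$ at $T$. We show that every $v$ close to $V_0$ is admissible for $(0,T)$. Both assertions then follow from Theorem \ref{general}, Lemma \ref{comp} and the last part of Lemma \ref{PS}.

The function $k(t)=\frac12(\cha M(t)-\mu t)$ is constant for $t\ge T$ and satisfies $k\le k(T)+D$. Moreover $I_{V_0}=L_\mu+k(N)$. Let $w$ be a least energy solution of $(Q_\mu)$. Along the path $\sigma\mapsto w(\cdot/\sigma)$, which starts at $0$, we have $L_\mu\le E(\mu)$ and $L_\mu\to-\infty$. So for $v$ near $V_0$ we may define $c_v>0$ as the minimax level of $I_v$ over paths in $H_r$ from $0$ to $\{I_v<0\}$, and
$$
\limsup_{v\to V_0}c_v\le E(\mu)+k(T)+D .
$$

For $v$ near $V_0$, all radial critical points of $I_v$ of level $c_v$ satisfy $N_v<T$. Otherwise Lemma \ref{comp} gives a critical point $u$ of $I_{V_0}$ with $N(u)\ge T$ and $I_{V_0}(u)\le E(\mu)+k(T)+D$. Then $u$ solves $(Q_\mu)$ and $L_\mu(u)\le E(\mu)+D$, contrary to $(H)$.

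Fix such a $v$ and put $c=c_v$. Let $W_0$ be the component of $0$ in $\{I_v<c\}\subset H$, and let $W_1$ be the union of the other components. Both sets are open and translation invariant. We claim that $\{I_v<0\}\subset W_1$. If not, there is a path $\gamma$ in $H$ from $0$ to $\{I_v<0\}$ with $\max I_v\circ\gamma<c$. The Schwarz symmetrization of $\gamma^+$ is continuous in $L^2$, is bounded in $H$, and has no larger energy. Join its values at the points of a fine partition by segments. Since $N_v$ is convex, $\cha M$ is increasing and $\Phi$ is uniformly continuous for the $L^2$ norm, we obtain a path in $H_r$ below the level $c$. This is impossible.

It remains to find paths near $\K$. As in \cite{J97,HIT}, consider on $\R\times H_r$ the $C^1$ functional $\widetilde I=I_v\circ\varpi$, where $\varpi(\theta,u)=u(e^{-\theta}\cdot)$. Given $d>0$, let $S=\{0\}\times\{u:\dist(u,\K)\ge d/2\}$. If $r>0$ is small, $\varpi$ maps the $2r$-neighborhood $S_{2r}$ of $S$ into $\{\dist(\cdot,\K)\ge d/4\}$. It also maps the $r$-neighborhood of $\{0\}\times\{\dist(\cdot,\K)<d/2\}$ into $\{\dist(\cdot,\K)<d\}$. By Lemma \ref{comp}, $\|\widetilde I'\|\ge8\eta/r$ on $S_{2r}\cap\{|\widetilde I-c|\le2\eta\}$ for small $\eta$.

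The deformation lemma \cite[Lemma 2.3]{Wi} now gives a continuous map which moves points by at most $r$, does not increase $\widetilde I$, fixes $\{\widetilde I<c-2\eta\}$, and sends $S\cap\{\widetilde I\le c+\eta\}$ into $\{\widetilde I\le c-\eta\}$. Apply it to $(0,\gamma)$, where $\gamma$ is a minimax path with $\max I_v\circ\gamma\le c+\eta$, and compose with $\varpi$. We get a path from $W_0$ to $W_1$ whose part in $\{I_v>c-\eta\}$ lies within $d$ of $\K$. In particular $\K\ne\emptyset$. Only finitely many of the parameter intervals on which $I_v>c-\eta/2$ reach the level $c$. One of them must have one end in $W_0$ and the other in $W_1$. This proves $(A_2)$, with the sets $W_i\cap\mathcal A$. \fim

\subsection{Proof of Theorem \ref{T2}}

Define $\Gamma_v$ as $\Gamma$, with $N_v$ in place of $N$. Multiplying competitors by constants close to $1$ shows that $\Gamma_v(t)$ is continuous in $(v,t)\in(0,\infty)^2$. By symmetrization and the weak continuity of $\Phi$ on $H_r$, it is attained at a nonnegative symmetric decreasing function. Also $\Gamma(t)=o(t)$ as $t\to0$.

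$(a)$ Replacing $f$ by $\lambda f$ amounts to replacing $M$ by $\tau M$, with $\tau=1/\lambda$. Write $I_v^\tau=\frac\tau2\cha M(N_v)-\Phi$. Fix $\tau_0$ with $1/\tau_0>\lambda_*$. The function $h=\frac{\tau_0}2\cha M-\Gamma$ is positive for small $t>0$ and is not nondecreasing. So there are $0<t_1<t_2$ with $h(t_1)>\max\{0,h(t_2)\}$. Let $e$ be a symmetric decreasing maximizer for $\Gamma(t_2)$. Since $\Gamma(t_2)>\Gamma(t_1)$, we have $N(e)>t_1$. Hence, for $\tau$ in an interval $\mathcal J$ around $\tau_0$ and $v$ near $V_0$, the minimax level $c(\tau)$ of $I_v^\tau$ over paths in $H_r$ from $0$ to $e$ exceeds $\max\{0,I_v^\tau(e)\}$.

As $\mathcal V$ is countable, it suffices to show that each such $v$ is admissible for almost every $\tau\in\mathcal J$. By Corollary \ref{null} there are $T_j\to\infty$ for which the sections $\{s:(T_j,s)\in\Sigma_v\}$ are null. If $I_v^\tau$ has a radial critical point of level $c(\tau)$ with $N_v=T_j$, then $\frac\tau2\cha M(T_j)-c(\tau)$ belongs to this section. The set of points at which a real function has a nonzero derivative and takes its value in a given null set is null. Also, $c$ is nondecreasing. So for almost every $\tau$ the derivative $c'(\tau)$ exists, and for all large $j$ there is no such critical point.

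Fix such a $\tau$. We use the monotonicity trick of Struwe and Jeanjean \cite{J99}. Let $\tau_n\downarrow\tau$ and $\eta_n=(c'(\tau)+2)(\tau_n-\tau)$. For large $n$ there is a path on which $I_v^\tau\le I_v^{\tau_n}\le c(\tau)+\eta_n$. Where $I_v^\tau\ge c(\tau)-\eta_n$ on this path, we have $\cha M(N_v)\le4(c'(\tau)+2)$. As $\cha M\to\infty$, this gives $N_v\le R$, with $R$ independent of $n$.

Choose a large $j$ with $T_j>R$. We verify $(A_2)$ for $(0,T_j)$ as in the preceding proof. The symmetrization argument gives $e\in W_1$. The deformation lemma is now applied directly in $H_r$, with $\eta=\eta_n$ and $S=\{N_v\le R,\ \dist(\cdot,\K)\ge d/2\}$. Only bounded Palais--Smale sequences occur, and these are compact by Lemma \ref{comp}. The rest is unchanged, and Theorem \ref{general} applies.

$(b)$ For $v$ near $V_0$, the function $h=\frac12\cha M-\Gamma_v$ attains its minimum $c$ over $[T_1,T_2]$ at an interior point $t_0$, and $h(T_i)>c$. A radial maximizer $w$ for $\Gamma_v(t_0)$ has $N_v(w)=t_0$. Otherwise $\Gamma_v$ would be constant, and $h$ smaller than $c$, just to the left of $t_0$. Since $I_v\ge h(N_v)$, we have $I_v\ge c=I_v(w)$ on $\mathcal A$ and $I_v>c$ on $\partial\mathcal A$. So $v$ is admissible through $(A_1)$.

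$(c)$ By Corollary \ref{C1}$(d)$ and its proof below, $(H)$ holds for all small $b$ with a fixed $T$. This gives one family of solutions, with $\|u\|_\var^2<T$. For $b=0$ the function $h_1$ is unbounded below, so $h_1(t_*)<h_1(T)$ for some $t_*>T$. This inequality persists for small $b>0$. For such $b$ we have $h_1(t)\to\infty$, because $\Gamma(t)=o(t^2)$. Part $(b)$ gives a second family, with $\|u\|_\var^2>T$. \fim

\subsection{Proof of the corollaries}

By \cite{BL}, $E(\mu)\le\max_{\sigma>0}L_\mu(\varphi(\cdot/\sigma))$ whenever $\Phi(\varphi)>\frac12\mu V_0|\varphi|_2^2$. Thus $E$ is locally bounded. Taking for $\varphi$ a cut-off of the constant $\xi$, we also get, for $\eta>0$,
\begin{equation}\label{Eb}
F\ge0,\quad F(\xi)\ge\tfrac12(1+\eta)\mu V_0\xi^2\quad\Longrightarrow\quad E(\mu)\le C_\eta\,\mu\xi^2 .
\end{equation}
Furthermore, for $\gamma>0$,
\begin{equation}\label{Db}
M(t)\ge\mu(t/T)^\gamma\mbox{ on }[0,T]\quad\Longrightarrow\quad D\le\frac{\gamma}{2\gamma+2}\,\mu T .
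\end{equation}

\noindent{\bf Proof of Corollary \ref{C1}.} Throughout, $u$ is a positive solution of $(Q_\mu)$ with $L_\mu(u)\le E(\mu)+D$.

$(a)$ Increasing $\gamma$, we may assume $\gamma>0$ and $\liminf M(t)/t^\gamma=0$. Let $T=T_n$ minimize $M(t)/t^\gamma$ on $(0,n]$. Then $T\to\infty$, $\mu=o(T^\gamma)$, and (\ref{Db}) applies. Since $F(s)\ge F(1)s^\theta$ for $s\ge1$, (\ref{Eb}) gives $E(\mu)\le C\mu(1+\mu^{2/(\theta-2)})=o(\mu T)$. Hence
$$
\Big(\frac12-\frac1\theta\Big)\mu N(u)\le L_\mu(u)\le\Big(\frac12-\frac1{2\gamma+2}+o(1)\Big)\mu T .
$$
As $2\gamma+2<\theta$, we get $N(u)<T$ for large $n$.

$(b)$ Let $p=2\gamma+2$, and let $\xi=\xi_n$ maximize $F(s)/s^p$ on $[1,n]$. Then $\xi\to\infty$, $F(\xi)/\xi^p\to\infty$ and $\xi f(\xi)\ge pF(\xi)$. Put $\mu=2F(\xi)/(V_0\xi^2)$ and choose $T\ge1$ with $M(T)=\mu$. From $\mu\le M(1)T^\gamma$ we get $\xi^2=o(T)$.

Write $u(x)=\xi w(\sqrt{V_0}\,x)$, so that $-\Delta w+w=\tilde f(w)$ with $\tilde f(s)=f(\xi s)/(\mu V_0\xi)$. Let $g=\tilde f-s$, with primitive $G$. For large $n$ we have $G(1)=0$ and
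$$
-2G(s)\ge s^2\min\{\tfrac12,1-s^{p-2}\}\ \mbox{ on }[0,1],\qquad g\ge\gamma/2\ \mbox{ on }[1,1+\gamma/2].
$$
In particular $G(1+\gamma/2)\ge\gamma^2/4$, and (\ref{Eb}) gives $E(\mu)\le C\mu\xi^2$.

We claim that $|w|_2\le C$. By Lemma \ref{sym} and (\ref{ode}) we may take $w$ radial, with $w(0)>1$. Let $w(R)=1$. For $r\ge R$ we have $-w'\ge\sqrt{-2G(w)}$, so $w\le Ce^{-(r-R)/2}$. Using (\ref{ode}) again,
$$
\tfrac12R^4w'(R)^2=-4\int_R^\infty r^3G(w)\,dr\le C(1+R)^3 .
$$
If $R$ were large, $|w'(R)|$ would be small. As long as $1\le w\le1+\gamma/2$, we have $(r^2|w'|)'\ge\gamma r^2/2$. So $w$ would stay in this range on $[R-1,R]$, and then $R^2|w'(R)|\ge\gamma(R-1)^2/2$, which is absurd. Thus $R\le C$. The Green representation for $-\Delta+1$, together with $w(R)=1$ and $\tilde f\ge0$, gives $\int_{B_R}\tilde f(w)\le C$. In $B_R$, $w-1$ is at most the Newtonian potential of $\tilde f(w)1_{B_R}$, which is bounded in $L^2(B_R)$. The claim follows.

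By (\ref{poho}) and (\ref{Db}), $N(u)\le\frac{3\gamma}{2\gamma+2}T+C\xi^2$. Since $\gamma<2$, this is less than $T$ for large $n$.

$(c)$ and $(d)$. For $\mu$ near $m_0$, the solutions with $L_\mu\le E(\mu)+1$ satisfy $N<T_0$ for some fixed $T_0$, by (\ref{poho}) and the proof of Lemma \ref{comp}. In case $(c)$ we have $D=0$, and we take $T$ large. In case $(d)$ we take $T=T_0$ and note that $\mu\to m_0$ and $D\to0$ as $b\to0$. \fim

\noindent{\bf Proof of Corollary \ref{C2}.} The positive solution of $(Q_\mu)$ is unique up to translations \cite{Kw}, and it satisfies $N(u)^{p/2-1}=\mu S_p^{p/2}$. So $(H)$ is equivalent to (\ref{power}), and it implies $(C)$. Conversely, let $u$ be a positive critical point of $J_\var$, for any $\var>0$, and put $t=\|u\|_\var^2$. Since $V\ge V_0$ and $V\not\equiv V_0$,
$$
M(t)\,t=|u|_p^p\le(N(u)/S_p)^{p/2}<(t/S_p)^{p/2}.
$$
This gives (\ref{power}). \fim

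\end{document}
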